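\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\k}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Height functions and the formality of Artin kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_\chi$ be the kernel of an epimorphism $\chi$ from a right-angled
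Artin group onto $\Z$. Papadima and Suciu proved that $N_\chi$ is
finitely generated and $1$-formal whenever $\Z$ acts trivially on its
rational homology in degrees $1$ and $2$. We give a short proof, based
on an explicit algebra of forms on the cyclic cover of the toric
complex: the one generated by the coordinate $1$-forms and the height
function. The same proof shows that the cover is $(r-1)$-formal if the
action is trivial up to degree $r$. We also recover the combinatorial
test for trivial monodromy, the truncated cohomology ring of the cover,
and the splitting of the holonomy Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

A toric complex sits inside a flat torus, and its infinite cyclic covers
inherit from the torus both a supply of constant forms and a linear
height function. This paper is about what these two pieces of structure
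say about the rational homotopy type of the covers.

Our main aim is a direct proof of the formality theorem for Artin
kernels, due to Papadima and Suciu \cite{PS-toric}. A second aim is to
obtain, by the same elementary means, the results on monodromy,
cohomology and holonomy through which that theorem was first reached.

\subsection{Toric complexes and Artin kernels}
\label{intro:toric}

Let $L$ be a finite simplicial complex, with vertex set $\sV$ and
$1$-skeleton $\G$. The {\em toric complex} $T_L$ is the union of the
coordinate subtori of $\R^{\sV}/\Z^{\sV}$ indexed by the faces of $L$.
Its fundamental group is the {\em right-angled Artin group} $G_\G$,
generated by $\sV$, with adjacent vertices commuting. An epimorphism
$\chi\colon G_\G\surj\Z$ determines an infinite cyclic cover
$\pi\colon T_L^\chi\to T_L$, whose fundamental group is the {\em Artin
kernel} $N_\chi=\ker\chi$. The action of the deck group on the homology
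of $T_L^\chi$ is called the {\em monodromy}. When $\chi$ sends every
vertex to $1$, the kernel is the group $N_\G$ of Bestvina and Brady
\cite{BB}.

\subsection{The formality theorem}
\label{intro:formal}

A finitely generated group is {\em $1$-formal} if its Malcev Lie algebra
is isomorphic, as a filtered Lie algebra, to the degree completion of
its rational holonomy Lie algebra. Kapovich and Millson \cite{KM}
established this property for Artin groups, and Papadima and Suciu
\cite{PS-bb} for finitely presented Bestvina--Brady groups. The work
\cite{PS-toric} culminates in the following statement, Theorem 10.1
there and Theorem \ref{thm:main} here.
\begin{quote}
{\em If $\Z$ acts trivially on $H_1(N_\chi,\Q)$ and $H_2(N_\chi,\Q)$,
then $N_\chi$ is finitely generated and $1$-formal.}
\end{quote}

The proof in \cite{PS-toric}, the only one we know of, goes through Lie
algebras. It begins with a combinatorial test for trivial monodromy and
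a spectral sequence computation of $H^{\le2}(N_\chi,\Q)$. A formula of
Fr\"oberg and L\"ofwall, a change-of-rings spectral sequence, and a
theorem of Falk and Randell are then used to split the holonomy Lie
algebra of $G_\G$ as a semidirect product. Finally, the
Kapovich--Millson theorem transfers the splitting to Malcev completions.

\subsection{The height function}
\label{intro:height}

Our proof rests on two observations. First, the cellular boundary map of
$T_L^\chi$ has the form $(t-1)D$, where $t$ generates the deck group,
and the monodromy is trivial in a given degree exactly when $D$ is exact
in that degree. From this we read off, in Proposition \ref{prop:coho},
all the cohomological information we need.

Second, the ring $A=H^*(T_L,\Q)$ is realized by the forms $dx_v$, and on
the cover the form representing $\chi$ has a primitive, the height
function $h=\sum_v\chi(v)x_v$. Adjoin to $A$ a variable $u$ of degree
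$0$, with $du=\chi$. Evaluating at $u=h$ and at $u=0$ gives maps of
differential graded algebras
\begin{equation}
\label{intro:zigzag}
\Omega(T_L^\chi)\longleftarrow A[u]\longrightarrow H^*(T_L^\chi,\Q),
\end{equation}
where $\Omega$ denotes Sullivan's polynomial forms. In Theorem
\ref{thm:model} we check, by integrating a polynomial in $u$, that both
maps are cohomology isomorphisms as far as the monodromy is trivial.
This proves $1$-formality, together with a version in higher degrees
that is not stated in \cite{PS-toric}.

The argument occupies Sections \ref{sect:toric}--\ref{sect:formal}.
Beyond textbook topology, it uses two standard facts: the asphericity of
$T_L$ for a flag complex $L$, and Sullivan's description of
$1$-formality by polynomial forms. They serve only to translate the
hypothesis and the conclusion from groups to spaces.

\subsection{Monodromy test and holonomy}
\label{intro:test}

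Section \ref{sect:test} is not needed for the formality theorem. There
we derive the monodromy test of \cite[Theorem 6.2]{PS-toric} by
specializing $t$ in $D$, and with it the cohomology ring of
\cite[Theorem 7.1]{PS-toric}. We then deduce the holonomy splitting of
\cite[Theorem 9.5]{PS-toric} from formality, reversing the original
order.

\subsection{Earlier work}
\label{intro:credit}

For the diagonal character, the factor $t-1$ in the boundary map is the
starting point of Leary and Saadeto\u{g}lu \cite{LS}; it also appears in
the computations of the $(t-1)$-primary homology in
\cite{PS-toric,ACLM}. The formality of $T_L$ is due to Notbohm and Ray
\cite{NR}, and realizing a cohomology ring by explicit $1$-forms is the
method of Arnold and Brieskorn \cite{Br}. Adjoining a variable to kill a
cohomology class is Sullivan's usual way of modeling a homotopy fiber
\cite{S}; here the base is a circle, so the variable has degree $0$.
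For the relation between formality of a base space and the Jordan blocks
of the monodromy, see \cite{PS-eqchain,Su}. Lie algebra counterparts of
Artin kernels are studied in \cite{KMP,Bl}. Our contribution is the use
of $D$ for an arbitrary character, and of the diagram
\eqref{intro:zigzag} in place of the Lie-theoretic argument.

\section{Toric complexes and their cyclic covers}
\label{sect:toric}

This section fixes notation and writes down the relevant chain
complexes. Throughout, $\k$ is a field, $\sV$ is linearly ordered, and
the empty set counts as a face of $L$.

\subsection{The cohomology ring}
\label{subsec:ring}

For a face $\sigma$ of $L$, let $T_\sigma\subset\R^\sV/\Z^\sV$ be the
subtorus on which $x_v=0$ for all $v\notin\sigma$, and let $c_\sigma$ be
its top cell. Thus $T_L=\bigcup_{\sigma\in L}T_\sigma$. The cellular
differentials of the torus vanish, so the cells $c_\sigma$ form a basis
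of $H_*(T_L,\k)$. Restriction from the torus identifies $H^*(T_L,\k)$
with the algebra
\[
A=\textstyle\bigwedge_{\k}(v^*\mid v\in\sV)\big/
\big(v_1^*\cdots v_k^*\mid\{v_1,\dots,v_k\}\notin L\big),
\]
whose monomial basis is dual to the basis $\{c_\sigma\}$.

\subsection{Aomoto complexes}
\label{subsec:aomoto}

Let $z=\sum z_vv^*\in A^1$. Left multiplication by $z$ makes $A$ into a
cochain complex $(A,z)$, the {\em Aomoto complex}. The transpose of its
differential is
\begin{equation}
\label{eq:transpose}
c_\sigma\longmapsto\sum_{j=1}^k(-1)^{j-1}z_{v_j}\,
c_{\sigma\setminus\{v_j\}},\qquad\sigma=\{v_1<\dots<v_k\}.
\end{equation}
The {\em support} of $z$ is the set $\{v\mid z_v\ne0\}$. A subset
$\sW\subset\sV$ is {\em connected} if the induced subgraph $\G_\sW$ is
connected, and {\em dominating} if each vertex outside $\sW$ has a
neighbor in $\sW$.

\begin{lemma}
\label{lem:degree one}
Let $z\ne0$ have support $\sW$. Then $H^1(A,z)=0$ if and only if $\sW$
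is connected and dominating.
\end{lemma}

\begin{proof}
For $y\in A^1$, the equation $zy=0$ means that $z_vy_w=z_wy_v$ for every
edge $\{v,w\}$. Equivalently, $y_w/z_w$ is constant on each component of
$\G_\sW$, and $y_v=0$ whenever $v\notin\sW$ has a neighbor in $\sW$.
The solution space is the line $\k z$ exactly when $\sW$ is connected
and dominating.
\end{proof}

\subsection{Cyclic covers}
\label{subsec:covers}

Fix an epimorphism $\chi\colon G_\G\surj\Z$, put $m_v=\chi(v)$, and
write $\chi_\k=\sum m_vv^*\in A^1$. Let $M\subset\Z^\sV$ be the kernel
of the linear function
\[
h=\sum_{v\in\sV}m_vx_v .
\]
Then $T_L^\chi$ is the preimage of $T_L$ in $\R^\sV/M$, and $h$ descends
to a real-valued function on it, the {\em height function}. Let $t$ be
the deck transformation which increases $h$ by $1$, and set
$\Lambda=\k[t^{\pm1}]$.

Lift each cell $c_\sigma$ to the image of the cube $[0,1]^\sigma$. The
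lifts form a $\Lambda$-basis of the cellular chain complex
$C=C_\bullet(T_L^\chi,\k)$. The two faces of a cube transverse to the
direction $v$ differ by $t^{m_v}$, so
\begin{equation}
\label{eq:boundary}
\partial c_\sigma=\sum_{j=1}^k(-1)^{j-1}(t^{m_{v_j}}-1)\,
c_{\sigma\setminus\{v_j\}} .
\end{equation}
The covering map $\pi$ induces on chains the projection
$C\to C/(t-1)C=H_*(T_L,\k)$.

\section{Covers with trivial monodromy}
\label{sect:mono}

Here we turn triviality of the monodromy into an exactness condition.
We then use that condition to compute the cohomology of the cover, and
to show that its fundamental group is finitely generated.

\subsection{Dividing the boundary map}
\label{subsec:divide}

For $m\in\Z$, let $[m]=(t^m-1)/(t-1)$. This is a Laurent polynomial,
with value $m$ at $t=1$. By \eqref{eq:boundary}, we have
$\partial=(t-1)D$, where
\[
Dc_\sigma=\sum_{j=1}^k(-1)^{j-1}[m_{v_j}]\,c_{\sigma\setminus\{v_j\}} .
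\]
Since $t-1$ acts injectively on $C$, we have $D^2=0$. Denote by
$B_i\subset Z_i\subset C_i$ the boundaries and the cycles of $D$.

\begin{lemma}
\label{lem:divide}
The monodromy on $H_i(T_L^\chi,\k)$ is trivial if and only if
$H_i(C,D)=0$.
\end{lemma}

\begin{proof}
We have $H_i(T_L^\chi,\k)=Z_i/(t-1)B_i$. This module is killed by $t-1$
if and only if $(t-1)Z_i\subset(t-1)B_i$, that is, $Z_i=B_i$.
\end{proof}

For $\lambda\in\k^\times$, set $z_\lambda=\sum_v[m_v](\lambda)\,v^*$;
in particular, $z_1=\chi_\k$. By \eqref{eq:transpose}, the reduction of
$(C,D)$ modulo $t-\lambda$ is the dual of $(A,z_\lambda)$. The long
exact sequence for multiplication by $t-\lambda$ therefore reads
\begin{equation}
\label{eq:les}
H_i(C,D)\xrightarrow{\,t-\lambda\,}H_i(C,D)\longrightarrow
H^i(A,z_\lambda)^{\vee}\longrightarrow H_{i-1}(C,D).
\end{equation}

\subsection{Cohomology of the cover}
\label{subsec:coho}

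The two parts of the next result are known by spectral sequence
arguments; see \cite[Proposition 9.4]{PS-eqchain} and
\cite[Proposition 4.4]{PS-toric}. We set $A^{-1}=0$.

\begin{prop}
\label{prop:coho}
Suppose the monodromy on $H_{\le r}(T_L^\chi,\k)$ is trivial. Then, for
each $i\le r$:
\begin{enumerate}
\item \label{c1} $H^i(A,\chi_\k)=0$.
\item \label{c2} The map $\pi^*\colon A^i\to H^i(T_L^\chi,\k)$ is onto,
with kernel $\chi_\k A^{i-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part \eqref{c1} follows from Lemma \ref{lem:divide} and the sequence
\eqref{eq:les} for $\lambda=1$.

Since $Z_i=B_i$, the map $\pi_*$ on $H_i$ is the natural map
\[
Z_i/(t-1)Z_i\longrightarrow C_i/(t-1)C_i .
\]
It is injective, because $D((t-1)c)=0$ implies $Dc=0$. Its image is the
reduction of $B_i$ modulo $t-1$, which is the image of the transpose of
$\chi_\k\colon A^i\to A^{i+1}$. Dually, $\pi^*$ is onto, and its kernel
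is the kernel of $\chi_\k\colon A^i\to A^{i+1}$. By Part \eqref{c1},
this is $\chi_\k A^{i-1}$.
\end{proof}

\subsection{Finite generation}
\label{subsec:fg}

In view of Lemma \ref{lem:degree one}, the following is one direction of
a theorem of Meier and VanWyk \cite{MV}. We include a proof, by a
decomposition of the kind studied in \cite{BRY}.

\begin{prop}
\label{prop:fg}
Let $\k=\Q$. If $H^1(A,\chi_\Q)=0$, then $N_\chi$ is finitely generated.
\end{prop}

\begin{proof}
By Lemma \ref{lem:degree one}, the set $\sW=\{v\mid m_v\ne0\}$ is
connected and dominating. So we may list the vertices of $\G$ as
$v_1,\dots,v_\ell$, with $v_1\in\sW$ and each later $v_j$ adjacent to
some $w_j\in\sW\cap\{v_1,\dots,v_{j-1}\}$. Define subcomplexes of $T_L$
by
\[
K_1=T_{\{v_1\}},\qquad K_j=K_{j-1}\cup T_{\{v_j,w_j\}} .
\]
The two pieces of $K_j$ meet in the circle $T_{\{w_j\}}$.

For $w\in\sW$, the preimage of the circle $T_{\{w\}}$ under $\pi$
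consists of finitely many lines, and the preimage of a $2$-torus
$T_{\{v,w\}}$ consists of finitely many cylinders. Hence $\pi^{-1}(K_j)$
is obtained from $\pi^{-1}(K_{j-1})$ by gluing on finitely many
cylinders along finitely many lines. By induction and van Kampen's
theorem, $\pi^{-1}(K_j)$ has finitely many components, each with
finitely generated fundamental group. Finally, $\pi^{-1}(K_\ell)$
contains the $1$-skeleton of $T_L^\chi$, so it is connected and its
fundamental group maps onto $N_\chi$.
\end{proof}

\section{Formality of Artin kernels}
\label{sect:formal}

We now construct the diagram \eqref{intro:zigzag} and prove the main
theorem. In this section $\k=\Q$, and we abbreviate $\chi_\Q$ to $\chi$.

\subsection{Polynomial forms and partial formality}
\label{subsec:forms}

For a simplicial complex $X$, not necessarily finite, let $\Omega(X)$ be
Sullivan's commutative differential graded algebra (cdga) of forms. An
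element is a family of forms on the simplices, compatible with
restriction to faces, and polynomial with rational coefficients in the
barycentric coordinates. Integration gives a natural ring isomorphism
$H^*(\Omega(X))\cong H^*(X,\Q)$.

The complex $X$ is {\em $s$-formal} if $\Omega(X)$ can be joined to
$(H^*(X,\Q),d=0)$ by cdga maps, each inducing isomorphisms in cohomology
in degrees at most $s$ and a monomorphism in degree $s+1$. It is {\em
formal} if the maps can be taken to induce isomorphisms in all degrees.
For $s=1$ this agrees with the notion for groups from
\S\ref{intro:formal}:
\begin{quote}
{\em A connected complex $X$ with finitely generated fundamental group
is $1$-formal if and only if the group $\pi_1(X)$ is $1$-formal.}
\end{quote}
This is a theorem of Sullivan \cite{S}; see \cite[Remark 2.3 and Theorem
3.2]{PS-survey} or \cite[\S7]{SW} for the formulation just given.

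\subsection{A model for the cover}
\label{subsec:model}

Cut each coordinate circle of $\R^\sV/\Z^\sV$ into three equal arcs, and
subdivide the resulting cubes barycentrically. This triangulates $T_L$
and $T_L^\chi$ by affine simplices with rational vertices. On each
simplex, a branch of $x_v$ is a rational linear combination of the
barycentric coordinates. Hence $dx_v\in\Omega^1(T_L)$ and
$h\in\Omega^0(T_L^\chi)$.

If $\tau\notin L$ and $\sigma\in L$, then some $v\in\tau$ lies outside
$\sigma$, and $dx_v$ vanishes on $T_\sigma$. Thus
$\prod_{v\in\tau}dx_v=0$ on $T_L$, and we obtain a cdga map
\begin{equation}
\label{eq:omega}
\omega\colon(A,0)\longrightarrow\Omega(T_L),\qquad v^*\longmapsto dx_v .
\end{equation}
Integrating over the coordinate circles shows that $dx_v$ represents
$v^*$. So $\omega$ induces the identity in cohomology. Note also that
$\pi^*\omega(\chi)=dh$.

Let $A[u]$ be the polynomial algebra over $A$ on a variable $u$ of
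degree $0$, with differential
\[
d(u^na)=n\,u^{n-1}\chi a\qquad(a\in A).
\]
Define algebra maps
\begin{align*}
\phi&\colon A[u]\to\Omega(T_L^\chi),
& \phi(a)&=\pi^*\omega(a), & \phi(u)&=h,\\
\psi&\colon A[u]\to(H^*(T_L^\chi,\Q),0),
& \psi(a)&=\pi^*a, & \psi(u)&=0.
\end{align*}
Both commute with the differentials, since $\phi(du)=dh$ and
$\psi(du)=[dh]=0$.

\begin{theorem}
\label{thm:model}
Suppose the monodromy on $H_{\le r}(T_L^\chi,\Q)$ is trivial, where
$r\ge2$. Then $\phi$ and $\psi$ induce isomorphisms in cohomology in
degrees at most $r$. In particular, $T_L^\chi$ is $(r-1)$-formal. If the
monodromy is trivial in all degrees, then $T_L^\chi$ is formal.
\end{theorem}

\begin{proof}
Let $\alpha=\sum_{n\ge0}u^na_n$ be a cocycle of degree $i\le r$. Then
$\chi a_n=0$ for all $n\ge1$. By Proposition \ref{prop:coho}\eqref{c1},
we may write $a_n=\chi b_n$ for $n\ge1$, and so
\[
\alpha=a_0+d\Big(\sum_{n\ge1}\frac{u^{n+1}}{n+1}\,b_n\Big).
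\]
Thus every class in $H^i(A[u])$ is represented by an element
$a\in A^i$. Both $\phi$ and $\psi$ send the class of $a$ to $\pi^*a$.
By Proposition \ref{prop:coho}\eqref{c2}, every class in
$H^i(T_L^\chi,\Q)$ arises in this way. Moreover, if $\pi^*a=0$, then
$a=\chi b=d(ub)$ for some $b\in A^{i-1}$. Hence both induced maps are
bijective.
\end{proof}

\subsection{The formality theorem}
\label{subsec:main}

Let $\Delta_\G$ be the flag complex of $\G$, whose faces are the cliques
of $\G$. The complex $T_{\Delta_\G}$ is aspherical \cite{CD,MV}. Hence
$T^\chi_{\Delta_\G}$ is a classifying space for $N_\chi$, and its
monodromy is the conjugation action of $\Z=G_\G/N_\chi$ on the homology
of $N_\chi$.

\begin{theorem}[{\cite[Theorem 10.1]{PS-toric}}]
\label{thm:main}
Let $\G$ be a finite simple graph, and let $\chi\colon G_\G\surj\Z$ be
an epimorphism. If $\Z$ acts trivially on $H_1(N_\chi,\Q)$ and
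$H_2(N_\chi,\Q)$, then $N_\chi$ is finitely generated and $1$-formal.
\end{theorem}

\begin{proof}
Take $L=\Delta_\G$. The monodromy on $H_{\le2}(T_L^\chi,\Q)$ is trivial,
the case of $H_0$ being automatic. By Propositions
\ref{prop:coho}\eqref{c1} and \ref{prop:fg}, the group $N_\chi$ is
finitely generated. By Theorem \ref{thm:model}, the complex $T_L^\chi$
is $1$-formal, and therefore so is its fundamental group.
\end{proof}

\subsection{Bestvina--Brady groups}
\label{subsec:bb}

When all the weights $m_v$ equal $1$, the map $D$ is the augmented
simplicial boundary map of $L$, so that
$H_i(C,D)=\Lambda\otimes_\Q\widetilde H_{i-1}(L,\Q)$. Lemma
\ref{lem:divide} and the two theorems above now give the following. The
case $r=2$ is \cite[Corollary 10.2]{PS-toric}.

\begin{corollary}
\label{cor:bb}
Let $r\ge2$. If $\widetilde H_i(\Delta_\G,\Q)=0$ for all $i<r$, then
$N_\G$ is finitely generated, and its classifying space is
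$(r-1)$-formal. If $\Delta_\G$ is $\Q$-acyclic, that space is formal.
\end{corollary}

\begin{example}
Let $\Delta_\G$ be any $\Q$-acyclic flag complex which is not simply
connected, such as a flag triangulation of $\mathbb{RP}^{2n}$ with
$n\ge1$. Then $N_\G$ is finitely generated and has a formal classifying
space, although by \cite{BB} it has no finite presentation. The case
$n=1$ is the group of \cite[Example 10.3]{PS-toric}.
\end{example}

\section{Monodromy test and holonomy Lie algebra}
\label{sect:test}

We close by recovering the results of \cite{PS-toric} mentioned in
\S\ref{intro:test}. The field $\k$ is again arbitrary, and $p\ge0$ is
its characteristic.

\subsection{Aomoto--Betti numbers}
\label{subsec:betti}

For $\sW\subset\sV$, put $z_\sW=\sum_{v\in\sW}v^*$ and
$\beta_i(\sW)=\dim_\k H^i(A,z_\sW)$. These numbers do not change when
$\k$ is extended. The next lemma is standard; compare
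\cite[Proposition 4.3]{AAH} and \cite[\S3]{PS-toric}.

\begin{lemma}
\label{lem:support}
If $z\in A^1$ has support $\sW$, then $\dim_\k H^i(A,z)=\beta_i(\sW)$.
If $\sW'\subset\sW$, then $\beta_i(\sW)\le\beta_i(\sW')$.
\end{lemma}

\begin{proof}
Rescaling the generators gives an automorphism of $A$ taking $z_\sW$ to
$z$. For the second claim, apply the first to
$z_{\sW'}+s\,z_{\sW\setminus\sW'}$, over the field of rational functions
$\k(s)$. Setting $s=0$ cannot increase the ranks of the differentials.
\end{proof}

\subsection{The test}
\label{subsec:test}

For $q$ a prime or $0$, let $\sV_q=\{v\mid m_v\notin q\Z\}$. This set is
non-empty, since $\chi$ is onto. Let $\PP(\chi)$ be the set of primes
dividing some non-zero $m_v$.

\begin{theorem}[{\cite[Theorems 6.2 and 7.1]{PS-toric}}]
\label{thm:test}
The monodromy on $H_{\le r}(T_L^\chi,\k)$ is trivial if and only if
\begin{equation}
\label{eq:test}
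\beta_i(\sV_q)=0\quad\text{for all $i\le r$ and all
$q\in\{p\}\cup\PP(\chi)$}.
\end{equation}
In that case, $\pi^*$ induces a ring isomorphism
$H^{\le r}(T_L,\k)/(\chi_\k)\cong H^{\le r}(T_L^\chi,\k)$.
\end{theorem}

\begin{proof}
The last assertion is Proposition \ref{prop:coho}\eqref{c2}. For the
equivalence, we may assume that $\k$ is algebraically closed. A finitely
generated $\Lambda$-module then vanishes as soon as $t-\lambda$ acts
surjectively on it for every $\lambda\in\k^\times$. Let $\sW_\lambda$ be
the support of $z_\lambda$. By Lemma \ref{lem:divide}, the sequence
\eqref{eq:les}, and Lemma \ref{lem:support}, the monodromy is trivial up
to degree $r$ if and only if
\[
\beta_i(\sW_\lambda)=0\quad\text{for all $i\le r$ and all
$\lambda\in\k^\times$}.
\]

We have $\sW_1=\sV_p$, and $\sW_\lambda=\{v\mid\lambda^{m_v}\ne1\}$ for
$\lambda\ne1$. Each prime $q\ne p$ is the order of some $\lambda$, and
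then $\sW_\lambda=\sV_q$. So \eqref{eq:test} is necessary.

Conversely, let $\lambda\ne1$. If $\lambda$ has finite order divisible
by some $q\in\PP(\chi)$, then $\sW_\lambda\supset\sV_q$. Otherwise
$\sW_\lambda=\sV_0\supset\sV_p$. By Lemma \ref{lem:support}, condition
\eqref{eq:test} is sufficient.
\end{proof}

\subsection{Holonomy Lie algebras}
\label{subsec:holo}

For a finitely generated group $H$, let $\h(H)$ be its rational holonomy
Lie algebra, and $\gr(H)$ the graded Lie ring of its lower central
series. There is a natural epimorphism $\h(H)\to\gr(H)\otimes\Q$, which
is an isomorphism when $H$ is $1$-formal; see \cite{S,SW}. We also use
the theorem of Falk and Randell \cite[\S3]{FR}: if
$1\to N\to G\to Q\to1$ is a split extension and $Q$ acts trivially on
$H_1(N,\Z)$, then $0\to\gr(N)\to\gr(G)\to\gr(Q)\to0$ is split exact.

\begin{corollary}[{\cite[Theorem 9.5]{PS-toric}}]
\label{cor:holo}
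Under the hypotheses of Theorem \ref{thm:main}, the sequence of graded
Lie algebras
\[
0\longrightarrow\h(N_\chi)\longrightarrow\h(G_\G)\longrightarrow
\h(\Z)\longrightarrow0
\]
is split exact.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:test} over $\Q$ and Lemma \ref{lem:degree one}, the
set $\sV_q$ is connected and dominating for $q\in\{0\}\cup\PP(\chi)$.
For any other prime $q$, we have $\sV_q=\sV_0$. Applying the same two
results over an arbitrary field $\k$, we find that the monodromy on
$H_1(N_\chi,\k)$ is trivial, and that this space has dimension
$\abs{\sV}-1$. As the dimension is independent of $\k$, the finitely
generated group $H_1(N_\chi,\Z)$ is torsion-free. It therefore embeds in
$H_1(N_\chi,\Q)$, and $\Z$ acts trivially on it.

The Falk--Randell theorem now gives the required sequence with
$\gr\otimes\,\Q$ in place of $\h$. The group $N_\chi$ is $1$-formal by
Theorem \ref{thm:main}, and the groups $G_\G$ and $\Z$ are $1$-formal by
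\eqref{eq:omega}. So the two sequences are isomorphic.
\end{proof}

\end{document}
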